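\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ap}{\mathcal{A}_{p}}
\newcommand{\Aq}{\mathcal{A}_{q}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the Keller--Osserman estimates\\ for quasilinear elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bidaut-V\'eron, Garc\'ia-Huidobro and Yarur proved universal upper bounds for the nonnegative solutions of
\[
\Ap u\geq v^{\delta},\qquad \Aq v\geq u^{\mu},
\]
where $\Ap,\Aq$ are strongly coercive operators modelled on $\Delta_p,\Delta_q$ and $\delta\mu>(p-1)(q-1)$. We give a short proof of their theorem in full generality. The test function is the solution minus a cone, and the only outside tool is the Sobolev inequality in $W^{1,1}$. There is no iteration, no Harnack inequality and no discussion of the exponents. The same argument yields the Keller--Osserman bounds for the system with mixed signs.

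\bigskip
\noindent\textbf{Mathematics Subject Classification (2020)} 35B45, 35B53, 35J47, 35J92
\end{abstract}

\section{Introduction}

Let $\Omega\neq\mathbb{R}^N$ be a domain of $\mathbb{R}^N$, and set $d(x)=d(x,\partial\Omega)$. We are concerned with nonnegative solutions of the absorption system and of the mixed system
\[
(A)\ \begin{cases}\Ap u=v^{\delta},\\ \Aq v=u^{\mu},\end{cases}
\qquad\qquad
(M)\ \begin{cases}\phantom{-}\Ap u=v^{\delta},\\ -\Aq v=u^{\mu},\end{cases}
\]
where $1<p,q<N$, $\delta,\mu>0$ and
\begin{equation}\label{D}
D=\delta\mu-(p-1)(q-1)>0 .
\end{equation}
Here $\Ap u=\dv[\mathrm{A}_p(x,u,\nabla u)]$, where $\mathrm{A}_p$ is a Carath\'eodory function. Following \cite{BP}, the operator is called \emph{S-$p$-C} (strongly $p$-coercive) when, for some $K_{1,p},K_{2,p}>0$,
\[
\mathrm{A}_p(x,s,\eta)\cdot\eta\geq K_{1,p}|\eta|^p\geq K_{2,p}|\mathrm{A}_p(x,s,\eta)|^{p'}
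\qquad\text{on }\Omega\times\mathbb{R}^+\times\mathbb{R}^N .
\]
The operator $\Aq$ is defined likewise. No monotonicity is required. The natural exponents are
\[
\gamma=\frac{p(q-1)+q\delta}{D},\qquad \xi=\frac{q(p-1)+p\mu}{D},
\]
and they satisfy
\begin{equation}\label{rel}
\delta\xi=(p-1)\gamma+p,\qquad \mu\gamma=(q-1)\xi+q .
\end{equation}

For the single equation $\Delta_pu=u^Q$ with $Q>p-1$, the bound $u\leq Cd^{-p/(Q+1-p)}$ goes back to Keller \cite{Ke} and Osserman \cite{Os} if $p=2$, and to V\'azquez \cite{Va} in general. Their barrier arguments rely on a comparison principle, which $(A)$ and $(M)$ lack. Bidaut-V\'eron and Grillot \cite{BG,BG2} handled isolated singularities of these systems for the Laplacian, by means of spherical averages.

The general estimates are due to Bidaut-V\'eron, Garc\'ia-Huidobro and Yarur \cite{BGY}. Their proof for $(A)$ starts from integral estimates obtained with the multipliers $u^\alpha$, and from the Serrin--Trudinger local maximum estimate, which rests on Moser's iteration. When $\delta\leq q-1$ or $\mu\leq p-1$, a second iteration lowers the exponent in that estimate, and a third one, the bootstrap lemma of \cite{BG}, closes the argument. D'Ambrosio \cite{DA} later obtained integral estimates and Liouville theorems under weaker coercivity, in the range $\delta>q-1$, $\mu>p-1$.

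\medskip
In \textbf{Section \ref{tools}} we prove two elementary lemmas. The first says that a subsolution controls the integral of its right-hand side, and that it remains large on a definite fraction of any ball in which it is comparable to its central value. Both facts come from one test function. The second lemma selects such a ball.

\medskip
In \textbf{Section \ref{KO}} we deduce in a few lines the main theorem of \cite{BGY}. From now on $C$ and $c$ are positive constants that depend only on $N,p,q,\delta,\mu,K_{1,p},K_{2,p},K_{1,q},K_{2,q}$, unless otherwise indicated.

\begin{theorem}[{\cite[Theorem 1.1]{BGY}}]\label{abs}
Assume \eqref{D}, and let $\Ap$ be S-$p$-C and $\Aq$ be S-$q$-C. Suppose that $u\in W^{1,p}_{loc}(\Omega)\cap C(\Omega)$ and $v\in W^{1,q}_{loc}(\Omega)\cap C(\Omega)$ are nonnegative and satisfy
\[
\Ap u\geq v^{\delta},\qquad \Aq v\geq u^{\mu}\qquad\text{in }\Omega .
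\]
Then $u\leq Cd^{-\gamma}$ and $v\leq Cd^{-\xi}$ in $\Omega$.
\end{theorem}

The same two lemmas apply to the mixed system.

\begin{theorem}[{compare \cite[Theorem 1.2]{BGY}}]\label{mix}
Keep the assumptions of Theorem \ref{abs}, with the system replaced by
\begin{equation}\label{Min}
\Ap u\geq v^{\delta},\qquad -\Aq v\geq u^{\mu}\qquad\text{in }\Omega .
\end{equation}
\begin{enumerate}
\item[(i)] We have $u\leq Cd^{-\gamma}$. If $-\Aq v=u^\mu$, then also $v\leq Cd^{-\xi}$.
\item[(ii)] We have $u^{\mu}\leq Cd^{-q}v^{q-1}$. If $-\Aq v=u^\mu$, then $v$ satisfies the Harnack inequality
\[
\sup_{B(z,d(z)/8)}v\leq C\inf_{B(z,d(z)/8)}v\qquad\text{for all }z\in\Omega .
\]
\end{enumerate}
\end{theorem}

The proofs of Theorem \ref{abs} and Theorem \ref{mix}(i) are self-contained. Only for the Harnack-type statements in Theorem \ref{mix}(ii) do we quote, as \cite{BGY} does, the classical scalar Harnack inequalities. Applying the bounds in arbitrarily large balls gives the Liouville property of \cite{BGY}.

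\begin{corollary}
Under the same assumptions on the exponents and the operators, the only continuous nonnegative solution of $(A)$ or $(M)$ in $\mathbb{R}^N$ is $u=v=0$.
\end{corollary}

In \textbf{Section \ref{sharp}} we show that the equation for $v$ is needed in Theorem \ref{mix}(i). The bound on $v$ is stated in \cite{BGY} for the inequalities \eqref{Min}, but the proof given there uses the equation, and the bound can fail without it.

\medskip
The ingredients of the proof have classical sources. Lemma \ref{cone}(ii) is a density estimate of the kind introduced by De Giorgi \cite{DG}. Integrating a differential inequality for $t\mapsto\int(w-t)^+$ is a standard route to global bounds; see \cite{HS} and \cite[Chapter 2, Lemma 5.1]{LU}. Truncation by a barrier is used for density estimates in \cite{CC}, and Tilli \cite{Ti} replaced De Giorgi's iteration by a differential inequality in the local theory. Level-set differential inequalities are applied to scalar semilinear equations with absorption in \cite{Ju,SS}. Lemma \ref{ball} is the familiar weighted maximum argument, a form of the doubling lemma of \cite{PQS}. Our contribution is to observe that truncation by a cone gives at once both estimates needed for the system, and that a single weighted maximum then suffices for all exponents.

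\section{Main tools}\label{tools}

It is convenient to forget the operator and keep only its flux. Let $w\in W^{1,p}_{loc}(\Omega)\cap C(\Omega)$, of any sign, and let $F$ be a measurable vector field such that
\begin{equation}\label{flux}
F\cdot\nabla w\geq K_{1,p}|\nabla w|^p\geq K_{2,p}|F|^{p'}\qquad\text{a.e. in }\Omega .
\end{equation}
The main example is $w=u$, $F=\mathrm{A}_p(x,u,\nabla u)$. For $f\in C(\Omega)$, the inequality $\dv F\geq f$ means that
\begin{equation}\label{weak}
\int F\cdot\nabla\phi+\int f\phi\leq0
\end{equation}
for all nonnegative $\phi\in C_c^\infty(\Omega)$. Since $F\in L^{p'}_{loc}(\Omega)$, mollification extends \eqref{weak} to all nonnegative $\phi\in W^{1,p}(\Omega)$ with compact support. We write $B_r=B(0,r)$.

\subsection{Truncation by a cone}

\begin{lemma}\label{cone}
Let $w,F$ satisfy \eqref{flux} and $\dv F\geq f$. Suppose that $w\leq M$ in $\overline{B}(x_0,r)\subset\Omega$, where $M>0$, and set $B=B(x_0,r/2)$.
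\begin{enumerate}
\item[(i)] If $f\geq0$ in $B(x_0,r)$, then
\[
\int_{B\cap\{w\geq0\}}f\leq CM^{p-1}r^{N-p}.
\]
\item[(ii)] If $f\geq-M^{p-1}r^{-p}$ in $B(x_0,r)$ and $w(x_0)>0$, then
\[
\bigl|B\cap\{w>w(x_0)/2\}\bigr|\geq c\,\bigl(w(x_0)/M\bigr)^Nr^N .
\]
\end{enumerate}
The constants depend only on $N,p,K_{1,p},K_{2,p}$.
\end{lemma}

\begin{proof}
Replace $w,F,f$ by $M^{-1}w$, $(r/M)^{p-1}F$, $r^pM^{1-p}f$, evaluated at $x_0+rx$. This preserves the hypotheses, so we may take $x_0=0$ and $r=M=1$. For $t\geq-3$ set
\[
\phi_t=(w-4|x|-t)^+\ \text{ in }\overline{B}_1,\qquad E_t=\{\phi_t>0\}.
\]
This continuous function vanishes on $\partial B_1$, so its extension by zero is admissible in \eqref{weak}. By \eqref{flux} we have $|F|\leq C|\nabla w|^{p-1}$. Since $p>1$, almost everywhere in $E_t$
\[
F\cdot\nabla\phi_t\geq K_{1,p}|\nabla w|^p-4C|\nabla w|^{p-1}\geq|\nabla w|+4-C_0\geq|\nabla\phi_t|-C_0
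\]
for a suitable constant $C_0$. Hence \eqref{weak} gives
\begin{equation}\label{key}
\int|\nabla\phi_t|+\int f\phi_t\leq C_0|E_t| .
\end{equation}

(i) Take $t=-3$, and note that $\phi_{-3}\geq1$ on $B_{1/2}\cap\{w\geq0\}$.

(ii) Let $m=w(0)$ and $0\leq t<m$. The function
\[
y(t)=\int\phi_t=\int_t^\infty|E_s|\,ds
\]
is Lipschitz, and it is positive because $\phi_t(0)>0$. As $\phi_t\leq1$ and $f\geq-1$, \eqref{key} gives $\int|\nabla\phi_t|\leq(C_0+1)|E_t|$. By the inequalities of H\"older and Sobolev,
\begin{equation}\label{ode}
y(t)\leq|E_t|^{1/N}\|\phi_t\|_{L^{N/(N-1)}}\leq C|E_t|^{1/N}\int|\nabla\phi_t|\leq C|E_t|^{(N+1)/N}.
\end{equation}
Since $y'(t)=-|E_t|$ a.e., this says that $(y^{1/(N+1)})'\leq-c$. Integrating over $(m/2,m)$ we get $y(m/2)\geq cm^{N+1}$, and then $|E_{m/2}|\geq cm^N$ by \eqref{ode}. Finally $E_{m/2}\subset B_{1/2}\cap\{w>m/2\}$.
\end{proof}

\subsection{The choice of a ball}

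\begin{lemma}\label{ball}
Let $h\geq0$ be continuous on $\overline{B}(z,R)$, with $h(z)>0$. There is a ball $\overline{B}(x_0,r)\subset B(z,R)$ such that, with $H=h(x_0)$,
\[
Rh(z)\leq2rH\qquad\text{and}\qquad h\leq2H\ \text{ in }\overline{B}(x_0,r).
\]
\end{lemma}

\begin{proof}
Let $x_0$ maximize $(R-|x-z|)h(x)$ over $\overline{B}(z,R)$, and set $2r=R-|x_0-z|$. The maximum equals $2rH$ and is at least $Rh(z)>0$. In $\overline{B}(x_0,r)$ we have $R-|x-z|\geq r$, so that $rh(x)\leq2rH$.
\end{proof}

\section{Keller--Osserman estimates}\label{KO}

Throughout this section we fix $z\in\Omega$ and set $R=d(z)/8$. Whenever Lemma \ref{ball} is applied to a function $h$ on $\overline{B}(z,R)$, the symbols $x_0,r,H$ refer to its conclusion, and $B=B(x_0,r/2)$. To prove $h(z)\leq C/d(z)$, we may assume $h(z)>0$, and it is then enough to show that $rH\leq C$.

\subsection{The system $(A)$}

\begin{proof}[Proof of Theorem \ref{abs}]
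Apply Lemma \ref{ball} to $h=\max(u^{1/\gamma},v^{1/\xi})$. Then
\[
u\leq(2H)^\gamma,\qquad v\leq(2H)^\xi\qquad\text{in }\overline{B}(x_0,r).
\]
The two unknowns play symmetric roles, so we may suppose that $v(x_0)=H^\xi$. Since $\Aq v\geq0$, Lemma \ref{cone}(ii) shows that $v>H^\xi/2$ on a subset of $B$ of measure at least $cr^N$. Since $\Ap u\geq v^\delta$, Lemma \ref{cone}(i) now gives
\[
cH^{\delta\xi}r^N\leq\int_Bv^\delta\leq CH^{(p-1)\gamma}r^{N-p}.
\]
By \eqref{rel} this reads $(rH)^p\leq C$. Hence $h(z)\leq C/d(z)$, which contains both estimates.
\end{proof}

\subsection{The system $(M)$}

The opposite sign in the second inequality is handled by applying Lemma \ref{cone}(i) to $k-v$, where $k$ is a constant.

\begin{lemma}\label{super}
Let $u,v$ be as in Theorem \ref{mix}, and let $\beta,s>0$. If $u(x_0)>0$ and $u\leq2^\beta u(x_0)$ in $\overline{B}(x_0,r)\subset\Omega$, then
\[
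u(x_0)^\mu\leq Cr^{-q}\Bigl(r^{-N}\int_{B(x_0,r/2)}v^s\Bigr)^{(q-1)/s},
\]
where $C$ also depends on $\beta$ and $s$.
\end{lemma}

\begin{proof}
By Lemma \ref{cone}(ii), the set $E=B(x_0,r/2)\cap\{u>u(x_0)/2\}$ has measure at least $cr^N$. Take $k>0$ with $k^s>2|E|^{-1}\int_Ev^s$, so that $v\leq k$ on at least half of $E$. The pair $w=k-v$, $F=-\mathrm{A}_q(x,v,\nabla v)$ satisfies \eqref{flux} with $q$ in place of $p$. Moreover $w\leq k$ and $\dv F\geq u^\mu$. Lemma \ref{cone}(i) gives
\[
c\,u(x_0)^\mu r^N\leq\int_{E\cap\{v\leq k\}}u^\mu\leq Ck^{q-1}r^{N-q}.
\]
Now let $k^s$ decrease to $2|E|^{-1}\int_Ev^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mix}(i)]
Apply Lemma \ref{ball} to $h=u^{1/\gamma}$. Lemma \ref{cone}(i) gives $\int_Bv^\delta\leq Cu(x_0)^{p-1}r^{N-p}$. By Lemma \ref{super} with $\beta=\gamma$ and $s=\delta$,
\[
u(x_0)^{\mu}\leq Cr^{-q}\bigl(r^{-p}u(x_0)^{p-1}\bigr)^{(q-1)/\delta}.
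\]
This means $u(x_0)^D\leq Cr^{-\gamma D}$, that is, $rH\leq C$. Thus $u\leq Cd^{-\gamma}$ in $\Omega$.

Next suppose that $-\Aq v=u^\mu$, and apply Lemma \ref{ball} to $h=v^{1/\xi}$. In $\overline{B}(x_0,r)$ we have $d\geq r$. By the bound just proved and \eqref{rel}, in this ball
\[
u\leq Cr^{-\gamma},\qquad\Aq v\geq-C_1r^{-(q-1)\xi-q}.
\]
If $(2rH)^{(q-1)\xi}\leq C_1$, we are done. Otherwise Lemma \ref{cone}(ii) applies to $v$ with $M=(2H)^\xi$. Combining it with Lemma \ref{cone}(i) for $u$, we find
\[
cH^{\delta\xi}r^N\leq\int_Bv^\delta\leq Cr^{-(p-1)\gamma}r^{N-p}=Cr^{N-\delta\xi},
\]
and again $rH\leq C$.
\end{proof}

For part (ii) we recall two results of Serrin \cite{Se} and Trudinger \cite[Theorems 1.1 and 1.2]{Tr}. Let $\Aq$ be S-$q$-C, let $v\in W^{1,q}_{loc}(\Omega)\cap C(\Omega)$ be nonnegative, and let $B(z,4R)\subset\Omega$.
\begin{enumerate}
\item[(H1)] If $-\Aq v\geq0$, then $\int_{B(z,R)}v^{q-1}\leq CR^N\inf_{B(z,R)}v^{q-1}$.
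\item[(H2)] If $-\Aq v=gv^{q-1}$ with $|g|\leq LR^{-q}$ in $B(z,4R)$, then $\sup_{B(z,R)}v\leq C\inf_{B(z,R)}v$, where $C$ also depends on $L$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{mix}(ii)]
For the first assertion we may assume $u(z)>0$. Apply Lemma \ref{ball} to $h=u^{1/\beta}$ with $\beta=(N+q)/\mu$. Lemma \ref{super} with $s=q-1$, followed by (H1), gives
\[
R^{N+q}u(z)^\mu\leq(2r)^{N+q}u(x_0)^\mu\leq C\int_{B(z,R)}v^{q-1}\leq CR^Nv(z)^{q-1}.
\]
Hence $u^\mu\leq Cd^{-q}v^{q-1}$ in $\Omega$. If $-\Aq v=u^\mu$, we can therefore write $-\Aq v=gv^{q-1}$ with $0\leq g\leq Cd^{-q}$. Since $d\geq4R$ in $B(z,4R)$, (H2) applies.
\end{proof}

\begin{remark}
The restriction $p,q<N$ plays no role in Theorem \ref{abs} or Theorem \ref{mix}(i). Their proofs are valid for all $p,q>1$ and $N\geq2$.
\end{remark}

\section{Sharpness of the assumptions for the mixed system}\label{sharp}

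We show that the inequalities \eqref{Min} alone give no universal bound on $v$, even for smooth positive functions and the Laplacian. Take $N=3$, $p=q=\delta=\mu=2$ and $\Omega=B_{1/2}$, so that $D=3$. For $0<\varepsilon\leq1/2$ let
\[
u=(|x|^2+\varepsilon^2)^{1/2},\qquad v=u^{-1/2}.
\]
Then $|\nabla u|\leq1$ and $\Delta u\geq2/u\geq v^2$. Moreover $u^2\leq1/2$ in $\Omega$, so $u^{9/2}\leq1/4$ and
\[
-\Delta v=\tfrac12u^{-3/2}\Delta u-\tfrac34u^{-5/2}|\nabla u|^2\geq\tfrac14u^{-5/2}\geq u^2 .
\]
Thus \eqref{Min} holds for every such $\varepsilon$, whereas $d(0)=1/2$ and $v(0)=\varepsilon^{-1/2}\to\infty$ as $\varepsilon\to0$.

\end{document}
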